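# Quantum Luminosity of Naked Singularities in Dust Collapse beyond Geometrical Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum radiation that precedes a naked singularity in non-self-similar dust collapse has so far been estimated by geometrical optics or in two-dimensional models. We obtain its asymptotics from the four-dimensional renormalized stress tensor of a massless scalar field, including backscattering and all angular momenta, for any curvature coupling and any initial Hadamard state. The divergent part of the luminosity is an explicit multiple of the fifth time derivative of the second mass moment of the cloud. For generic smooth data it grows as the power $-7/6$ of the time left before the Cauchy horizon, and it is negative for both minimal and conformal coupling. Geometrical optics predicts the powers $-3/2$ and $-1$ and a positive sign. Except at three values of the coupling, we also obtain necessary and sufficient conditions on the curvature strength for the luminosity and the energy to diverge.

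## 1. Introduction

Cosmic censorship [1] fails for spherical dust: regular initial data can develop a central naked singularity (NS) that is visible from far away [2]. Since the curvature is then unbounded in a region open to observation, it is natural to ask whether quantum fields become singular on the Cauchy horizon (CH).

Ford and Parker [3] and Hiscock, Williams and Eardley [4] began the study of this question, and Barve et al. [5] treated self-similar dust. For smooth dust data, Harada, Iguchi and Nakao [6] found a positive luminosity growing as $(u_0-u)^{-3/2}$ for minimal coupling and as $(u_0-u)^{-1}$ for conformal coupling. Here $u$ is retarded time and $u=u_0$ is the CH. Tanaka and Singh [7] derived the underlying map of null rays analytically. Miyamoto, Maeda and Harada [8] extended the calculation to marginally bound clouds with density $\rho_0+\rho_1R^\gamma+\cdots$ and to arbitrary coupling $\xi$. They related the outcome to the curvature strength of the NS, and left open a necessary and sufficient condition for divergence.

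These luminosities rest on the geometrical optics approximation. It assigns the same flux to every partial wave, so the total is undefined, and its lack of justification in this setting was pointed out in Ref. [9]. The treatments of the four-dimensional field known to us use self-similarity [10, 11], stationarity of a black hole [12], or an expansion in curvature [13, 14]. None of them controls the field near the NS of a non-self-similar cloud.

The purpose of this paper is to remove the approximation. We treat the whole non-self-similar range $0<\gamma<3$, and the collapse need not be marginally bound. We show that the total luminosity is bounded for $\gamma<15/11$, and that otherwise

$$
L(u)=-\frac{p(\xi)+o(1)}{90\pi(1+z)^2}\;Q^{(5)}\!\left(-\frac{u_0-u}{1+z}\right),\qquad p(\xi)=1-25\xi+90\xi^2+180\xi^3. \tag{1.1}
$$

Here $Q(t)=\int R^2dm$ is the second mass moment, $t$ is the proper time of the dust measured from the singularity, and $z$ is the limiting redshift of the center. The exponents and the thresholds both differ from those of Refs. [6, 7, 8].

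In §2 we describe the spacetimes. In §3 we derive an exact formula for the two-point function and estimate the radiation from each scale near the NS. In §4 the scales are summed to give the luminosity and energy, and §5 contains a discussion. We set $c=G=\hbar=1$ and use the signature $(-,+,+,+)$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the small scales, and $A\asymp B$ means $A\lesssim B\lesssim A$.

## 2. Naked singularity in spherical dust collapse

### 2.1 The class of solutions

The Lemaître–Tolman–Bondi solution is

$$
ds^2=-dt^2+\frac{(\partial_rR)^2}{1+f(r)}dr^2+R^2d\Omega^2,\qquad V^2=\frac{F(r)}R+f(r),\qquad \rho=\frac{F'}{8\pi R^2\partial_rR}, \tag{2.1}
$$

where $V=\partial_tR$ and $m=F/2$ is the mass. Near the center we label the shells so that shell $r$ collapses to $R=0$ at $t=r$, and we take

$$
F=\tfrac49\lambda_0^3\,r^{3\mu+1}F_1(r),\qquad f=F^{2/3}f_1(r),\qquad \mu>0,\quad\lambda_0>0. \tag{2.2}
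$$

The functions $F_1$ and $f_1$ are smooth for $r\ge0$, and $F_1(0)=1$. The density exponent is $\gamma=3/(3\mu+1)$.

For $f=0$ this is the non-self-similar family of Ref. [8], with $\lambda_0=\lambda/(\mu+1)$ and a smooth remainder. For smooth initial data, the collapse time is a smooth function of the squared initial radius. When its first derivative at the center is positive, which is the generic case, (2.2) holds with $\mu=1/6$.

We call the singular point $t=r=0$ by the letter $O$ and make three assumptions.

1. The NS is globally naked. Apart from $O$, the CH and its past contain no singularity or shell crossing, and there $R>2m$ off the center.
2. The density falls smoothly to zero at the surface, and the exterior is Schwarzschild with mass $M$.
3. There is an initial epoch in which the metric is smooth and the quantum state is Hadamard.

For smooth data, the initial epoch can be part of the dust solution. If the density has a cusp at the center, we let the dust phase be preceded by any smooth spherical epoch. During the transition we require only that the metric be smooth off the center, and that its Cartesian components in the chart (2.3) and all their time derivatives be $C^{1,1}$.

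### 2.2 The metric near the singularity

We use polar coordinates,

$$
ds^2=-e^{2\nu}dT^2+e^{2\Lambda}dR^2+R^2d\Omega^2,\qquad e^{-2\Lambda}=1-\frac{2m}R, \tag{2.3}
$$

and write $x=R\omega$ with $\omega\in S^2$. Outside the cloud $T$ is an affine function of Schwarzschild time. We normalize it so that $T\to0$ and $\nu\to0$ at $O$. The Einstein equations give

$$
\partial_Rm=4\pi R^2(\rho+\Pi),\qquad \partial_R\nu=e^{2\Lambda}\Big(\frac m{R^2}+4\pi R\Pi\Big),\qquad \Pi=e^{2\Lambda}\rho V^2. \tag{2.4}
$$

Define

$$
s=|T|+R^{1/(1+\mu)},\qquad \sigma=\min\big(2\mu,\tfrac9{10}\big),\qquad \alpha=\min\Big(\frac{\sigma}{1+\mu},\frac13\Big).
$$

We write $q\in\mathcal S^\beta$ if $|\partial_T^kq|\le C_ks^{\beta-k}$ for all $k\ge0$. Appendix A shows that, near the center in a region $T\le\epsilon R^{1/(1+\mu)}$,

$$
V/R\in\mathcal S^{-1},\qquad \rho,\ m/R^3\in\mathcal S^{-2},\qquad \nu\in\mathcal S^\sigma. \tag{2.5}
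$$

The first three functions stay in their classes under $R\partial_R$. Since $R\le s^{1+\mu}$, it follows that $m/R$ and $V^2$ belong to $\mathcal S^{2\mu}$. The metric is therefore continuous at $O$, although its curvature diverges.

### 2.3 Redshift and curvature strength

Extend the Schwarzschild retarded time $u$ inward along the outgoing radial rays. Along such a ray,

$$
\frac{dT}{dR}=e^{\Lambda-\nu},\qquad \frac d{dR}\ln\partial_Tu=-\partial_Te^{\Lambda-\nu}=O\big(R^{(\sigma-1)/(1+\mu)}\big).
$$

The last bound is integrable at $R=0$. By dominated convergence, $\partial_Tu$ has a finite positive limit $1+z$ at $O$. We put

$$
U=\frac{u-u_0}{1+z},\qquad\text{so that}\qquad (\partial_TU,\partial_RU)\to(1,-1)\ \text{ at }O. \tag{2.6}
$$

The vector $k^a=-\nabla^aU$ is an affinely parametrized generator of the CH. Its affine parameter, measured from $O$, satisfies $\kappa\asymp R\asymp r^{1+\mu}$, while $\rho\asymp r^{-2}$. Hence

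$$
R_{ab}k^ak^b\asymp\kappa^{-2/(1+\mu)}. \tag{2.7}
$$

As found in Ref. [8], the limiting focusing condition (LFC), $\kappa R_{ab}k^ak^b\not\to0$, holds for $\mu\le1$. The strong curvature condition (SCC), $\kappa^2R_{ab}k^ak^b\not\to0$, fails for all $\mu>0$.

## 3. The quantum field near the naked singularity

### 3.1 The wave operator

The field obeys $(\Box-\xi\mathcal R)\phi=0$, where the scalar curvature is $\mathcal R=8\pi\rho$. Our detector is a sphere of any fixed radius $R_d$ that meets the CH outside the cloud. With Schwarzschild time $t_S$ and tortoise coordinate $R_*$, the flux of Killing energy through it is

$$
L=-R_d^2\oint\Big\langle\partial_{t_S}\phi\,\partial_{R_*}\phi-\xi\Big(\partial_{t_S}\partial_{R_*}-\frac M{R^2}\partial_{t_S}\Big)\phi^2\Big\rangle_{\rm ren}d\Omega. \tag{3.1}
$$

All estimates below are uniform for detection times in a short interval around the CH.

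The potential $\xi\mathcal R$ is of order $s^{-2}$. We remove its leading part by setting $\phi=e^{2\xi\nu}\varphi$. Then $P\varphi=0$, where

$$
P=\sqrt{-g}\,e^{2\xi\nu}(-\Box+\xi\mathcal R)e^{2\xi\nu}=\partial_T\,a\,\partial_T-\partial_i\,b^{ij}\partial_j+d.
$$

Using (2.4), the coefficients are

$$
\begin{aligned}
a&=e^{(4\xi-1)\nu+\Lambda},\qquad b^{ij}=e^{(4\xi+1)\nu+\Lambda}\Big(\delta^{ij}-\frac{2m}R\omega^i\omega^j\Big),\\
d&=e^{2\xi\nu}\partial_T\big(e^{\Lambda-\nu}\partial_Te^{2\xi\nu}\big)\\
&\quad-2\xi e^{(4\xi+1)\nu+\Lambda}\Big\{4\pi\Pi+\frac{4\pi}{R^2}\partial_R(R^3\Pi)+\Big(\frac m{R^2}+4\pi R\Pi\Big)\partial_R\big[(1+2\xi)\nu+\Lambda\big]\Big\}.
\end{aligned} \tag{3.2}
$$

The term $8\pi\xi\rho$ has canceled. From (2.4) and (2.5),

$$
a-1,\ b-1\in\mathcal S^\sigma,\qquad d\in\mathcal S^{\sigma-2},\qquad |\nabla\partial_T^kb|\lesssim s^{-k}R^{\alpha-1}. \tag{3.3}
$$

Only the causal past of the detector, back to a slice in the initial epoch, affects $L$. Outside a neighborhood of that region we multiply $(a-1,b-1,d)$ by a cutoff. This makes $P$ an operator on $\mathbb R^4$ that equals $P_\flat=\partial_T^2-\nabla^2$ outside a compact set. Near $O$ we take the cutoff to be a function of $T/R^{1/(1+\mu)}$, equal to one when this ratio is below $\epsilon/2$. The bounds (3.3) and the uniform positivity of $a$ and $b$ are preserved.

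Next we smooth out the singularity one scale at a time. Let $\zeta$ be an even cutoff, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $n\ge n_0$, with $n_0$ large and fixed, put

$$
\tau_n=2^{-n},\qquad \varrho_n=\tau_n^{1+\mu}.
$$

Define $P_n$ by multiplying $(a-1,b-1,d)$ by $1-\zeta(T/\tau_n)\zeta(R/\varrho_n)$. It satisfies (3.3) uniformly in $n$, with $s+\tau_n$ in place of $s$. The difference $\Delta_n=P_n-P_{n-1}$ is supported where $|T|\le2\tau_n$ and $R\le\varrho_{n-1}$. We call this small ball the core.

On the region where $P_n\ne P$ we have $|U|\lesssim\tau_n$ or $U>0$. A detector at $U<0$ therefore cannot distinguish $P_n$ from $P$ once $\tau_n<c|U|$, for a fixed $c>0$.

### 3.2 An exact formula for the two-point function

Let $G_n$ be the retarded inverse of $P_n$. Its transpose $G_n^*$ with respect to $dT\,d^3x$ is the advanced inverse. Let $H$ be the truncated Hilbert transform in time, with kernel

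$$
H(T-T')=-\frac{\zeta\big((T-T')/\epsilon_0\big)}{2\pi(T-T')}
$$

taken as a principal value, where $\epsilon_0$ is small and fixed. Define

$$
Z_n=G_nH-HG_n^*+G_nK_nG_n^*,\qquad K_n=[P_n,H]. \tag{3.4}
$$

Since $H^*=-H$, both $K_n$ and $Z_n$ are symmetric. Moreover $Z_n$ solves the wave equation:

$$
P_nZ_n=H-P_nHG_n^*+(P_nH-HP_n)G_n^*=0.
$$

In the flat past, $Z_n=H(G_\flat-G_\flat^*)$. Without the truncation, $H$ maps $\sin(kT)/k$ to $\cos(kT)/2k$, which is the symmetrized vacuum two-point function at wave number $k$. The truncation changes this by a rapidly decreasing function of $k$, and hence by a smooth kernel.

We now use two standard results for smooth globally hyperbolic backgrounds [15]. The Hadamard property propagates from a neighborhood of a Cauchy surface, and two Hadamard two-point functions differ by a smooth function. Applied to the deformed past, as in Ref. [16], they show that the symmetrized two-point function of $\varphi$ is

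$$
W_n=Z_n+w_n. \tag{3.5}
$$

Here $w_n$ is a bisolution whose data in the initial epoch are smooth and independent of $n$. By causality we may take these data to have compact support.

Near the detector, the first two terms of (3.4) involve propagation over times of order $\epsilon_0$ only. They are therefore determined by the local Schwarzschild geometry. They differ from the symmetrized Hadamard parametrix by a smooth kernel, as one sees by applying (3.4) to an everywhere smooth operator that agrees with $P$ near the detector. After renormalization, their contribution to (3.1) is bounded and independent of $n$.

The terms $G_nK_nG_n^*$ and $w_n$ are smooth near the detector. Indeed, $K_n$ is smoothing in time and vanishes there, so this follows from the energy estimates below and elliptic regularity. They enter (3.1) with no further subtraction.

### 3.3 Outline of the calculation

Let $L_n$ be the luminosity for $P_n$. Then

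$$
L=L_{n_0}+\sum_{n>n_0,\ \tau_n\gtrsim|U|}(L_n-L_{n-1}), \tag{3.6}
$$

and $L_{n_0}$ is bounded up to the CH. The $n$th term is produced by a disturbance of duration $\tau_n$ and of much smaller size $\varrho_n$. We shall show that it radiates as a point source. This requires energy estimates (§3.4), pointwise estimates in the core (§3.5), and the propagation of a short pulse to the detector (§3.6). These are combined in §3.7.

From now on $\tau=\tau_n$, $\varrho=\varrho_n$, $D=\tau\partial_T$, and a dot means $\partial_T$. The ball $R<\ell$ is denoted by $\mathcal B_\ell$, and $\|\cdot\|$ is the $L^2$ norm in space or on the detector. Put

$$
\partial\varphi=\Big(\dot\varphi,\ \nabla\varphi,\ \frac\varphi{R+\tau}\Big),
$$

and let $\partial^*$ be the transpose of $\partial$. Then $P_n=\partial^*\mathbf c_n\partial$, where $\mathbf c_n=\mathrm{diag}\big(-a_n,\,b_n,\,(R+\tau)^2d_n\big)$.

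Let $\mathcal O_j\varphi\in L^2(S^2)$ be any derivative of order $j\le2$ of $e^{2\xi\nu}\varphi$ with respect to $T$ and $R$, evaluated on the detector. The contribution of a smooth kernel $Y$ to (3.1) is a linear combination of traces $\mathrm{tr}(\mathcal O_jY\mathcal O_{j'}^*)$ with

$$
\{j,j'\}=\{1,1\},\ \{2,0\},\ \{1,0\}. \tag{3.7}
$$

The trace is the sum over all angular momenta.

For a source $X(T,x)$ with compact support in time, define

$$
[X]_j=\sum_{k\le k_0}\int\varpi_j(T)\,\|D^k\dot X\|\,dT,\qquad \varpi_0=\Big(1+\frac{|T|}\tau\Big)^{1/2},\quad \varpi_1=\varpi_2=1.
$$

We use the same notation for functions $h(T)$. The integer $k_0$ is independent of $n$ and may increase from one estimate to the next. All the estimates for $G_n$ also hold for $G_{n-1}$.

### 3.4 Energy estimates

Let $\eta(T)=(|T|+\tau)^{\alpha-1}$. Its integral over our bounded time interval is bounded uniformly in $n$. By (3.3),

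$$
|D^k\dot a_n|+|D^k\dot b_n|+R\,|D^kd_n|\lesssim\eta.
$$

Let $\varphi=G_n\partial^*X$ and $\mathcal E[\varphi]=\int(a_n\dot\varphi^2+\nabla\varphi\cdot b_n\nabla\varphi)\,d^3x$. Hardy's inequality $\|\varphi/R\|\le2\|\nabla\varphi\|$ gives $\mathcal E\asymp\|\partial\varphi\|^2$ and $\|(D^kd_n)\varphi\|\lesssim\eta\,\mathcal E^{1/2}$.

Multiply the equation by $\dot\varphi$ and integrate. In the source terms containing $\nabla\dot\varphi$ and $\dot\varphi/(R+\tau)$, integrate by parts in time. The result is

$$
\mathcal E(T)\lesssim\int^T\eta\,\mathcal E\,dT'+\sup_{T'\le T}\mathcal E^{1/2}\int^T\|\dot X\|\,dT'.
$$

Commuting the equation with $D^k$ adds potential terms of the kind just bounded. It also adds a source $\partial^*X_k$ with $\|\dot X_k\|\lesssim\eta\sum_{i\le k}\mathcal E[D^i\varphi]^{1/2}$. Gronwall's inequality now gives, for each $k$,

$$
\sup_T\|D^k\partial\varphi\|\lesssim[X]_1. \tag{3.8}
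$$

For $k=0$ only the total variation $\int\|\dot X\|dT$ is needed. The same argument allows finite-energy initial data and sources in $L^1_TL^2_x$, in either direction of time.

Pairing $\varphi$ with a backward solution that has zero value and an arbitrary $L^2$ time derivative at time $T$, we also obtain

$$
\|\varphi(T)\|\lesssim\int\|X\|\,dT'. \tag{3.9}
$$

Suppose that $X$ vanishes near the detection events. On a shell around the detector, elliptic regularity and (3.8) bound the derivatives of $\varphi$ of order $k\ge1$ in $L^2$ by $\tau^{1-k}[X]_1$. The trace inequality $\|\psi\|_{L^2(S^2)}^2\lesssim\|\psi\|_{L^2}\|\psi\|_{H^1}$ then gives, for $j=1,2$,

$$
\|\mathcal O_jG_n\partial^*X\|\lesssim\tau^{1/2-j}[X]_j. \tag{3.10}
$$

For $j=0$, use the step function $\Theta$ to write

$$
X(T)=\int\dot X(T_1)\big[\Theta(T-T_1)-\Theta(T)\big]dT_1.
$$

The bracket has total variation $2$ and $L^1$ norm $|T_1|$. By (3.8), (3.9) and the trace inequality, $\|\mathcal O_0\varphi\|\lesssim\int|T_1|^{1/2}\|\dot X(T_1)\|dT_1$. Thus (3.10) holds for $j=0$ as well.

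### 3.5 Pointwise estimates in the core

Let $\ell\le\tau$, and suppose that $P_n\varphi=0$ in $\mathcal B_\ell$ during some time interval. We show that on $\mathcal B_{\ell/2}$

$$
\partial\varphi(T)=\sum_{i=0}^3M_i(T)\,D^i\partial\varphi(T),\qquad \|M_i\|\lesssim\ell^{-3/2},\qquad \|D^k\dot M_i\|\lesssim\ell^{-3/2}\eta. \tag{3.11}
$$

Here the $M_i(T)$ are linear maps from $L^2(\mathcal B_\ell)$ to $C^\alpha(\mathcal B_{\ell/2})$ that do not depend on $\varphi$. The norm of the latter space is the supremum plus $\ell^\alpha$ times the Hölder seminorm.

At fixed time the equation is elliptic:

$$
\mathcal L\varphi\equiv-\nabla\cdot b_n\nabla\varphi=q,\qquad q=-\tau^{-1}\Big[a_nD\dot\varphi+(Da_n)\dot\varphi+\tau^2d_n\frac\varphi\tau\Big].
$$

Rescale $\mathcal B_\ell$ to the unit ball. By (3.3), $b_n$ is uniformly bounded in $C^\alpha$, and $a_n$, $Da_n$ and $\tau^2d_n$ are uniformly bounded. Applying $D^k\partial_T$ to any of these coefficients gives $O(\eta)$ in the same norms.

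We use the following standard facts [17]. For uniformly elliptic coefficients in $C^\alpha$ with $\alpha\le\frac12$, the Dirichlet inverse $\mathcal L^{-1}$ is bounded from $W^{-1,6}$ to $W_0^{1,6}$, and from $L^6+\mathrm{div}\,C^\alpha$ to $C^{1,\alpha}$. Its norms depend only on the ellipticity and the Hölder bound.

The functions $D\dot\varphi$, $\dot\varphi$ and $\varphi/\tau$ are determined by their means and gradients, which can be read off from $D^i\partial\varphi$ with $i\le2$. Since $H^1\subset L^6$ and $\ell\le\tau$, the rescaled $q$ is a bounded linear function of these data with values in $L^6$. The same holds, with values in $H^1$, for $v=\varphi-\text{mean}\,\varphi$. These maps extend to all of $L^2$ by projecting first onto gradients.

For a spatial cutoff $\chi$,

$$
\chi v=\mathcal L^{-1}\big[\chi q-\nabla\chi\cdot b_n\nabla v-\nabla\cdot(v\,b_n\nabla\chi)\big].
$$

Because $L^2\subset W^{-1,6}$, one application gives $v\in W^{1,6}\subset C^{1/2}$ on a smaller ball. A second application gives $\nabla\varphi\in C^\alpha$ on $\mathcal B_{\ell/2}$. Applying $D$ to this formula gives $\tau\nabla\dot\varphi$, and the mean values then determine $\dot\varphi$ and $\varphi$.

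This constructs the $M_i$. The bounds on their time derivatives follow from $\partial_T\mathcal L^{-1}=-\mathcal L^{-1}\dot{\mathcal L}\mathcal L^{-1}$, which proves (3.11).

Now define the response of the detector to a source with time profile $h$:

$$
A_j[h]X=\mathcal O_jG_n\partial^*(hX)=\int\Phi_j[h](x)\cdot X(x)\,d^3x.
$$

For $g\in L^2(S^2)$ we have $\langle g,\Phi_j[h](x)\rangle=\int h\,\partial\psi(T,x)\,dT$, where $\psi=G_n^*\mathcal O_j^*g$. We may smear the detector slightly in $T$ and $R$ to make $\psi$ regular, since the bounds do not depend on the smearing.

The function $\psi$ solves the homogeneous equation in $\mathcal B_\tau$. By (3.11) with $\ell=\tau$, the last integral equals $\int X\cdot\partial\psi\,dT\,d^3x$, where

$$
X=\sum_i(-D)^i\big(hM_i^*\delta_x\big).
$$

Since $\sup\varpi_j|h|\le\int\varpi_j|\dot h|\,dT$ and $\eta$ is integrable, $[X]_j\lesssim\tau^{-3/2}[h]_j$. The same argument applies to $\delta_x-\delta_{x'}$. From (3.10) we obtain, for $x,x'\in\mathcal B_{\tau/2}$,

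$$
\|\Phi_j[h](x)\|+\Big(\frac\tau{|x-x'|}\Big)^{\alpha}\|\Phi_j[h](x)-\Phi_j[h](x')\|\lesssim\tau^{-1-j}[h]_j. \tag{3.12}
$$

In particular, the Hilbert–Schmidt norm satisfies

$$
\|A_j[h]\,1_{\mathcal B_\ell}\|_{\rm HS}\lesssim\ell^{3/2}\tau^{-1-j}[h]_j\qquad(\ell\le\tau/2). \tag{3.13}
$$

This is the estimate that controls the sum over angular momenta.

### 3.6 Propagation to the detector

Fix $\hat J\in C_c^\infty(\mathbb R^4)$, and put

$$
J=\tau^{-3}\hat J(T/\tau,x/\tau),\qquad \Psi(v,\omega)=\frac1{4\pi}\int\hat J(v+\omega\cdot y,\,y)\,d^3y.
$$

We compare $G_nJ$ with the outgoing pulse $\varphi_{\rm out}=e^{-2\xi\nu}\Psi(U/\tau,\omega)/R$. Both have energy norm $O(\tau^{-1/2})$. Let $N$ be large.

For $T\le N\tau$, the coefficients $\mathbf c_n-\mathbf c_\flat$ and their $D$ derivatives are $O_N(\tau^\alpha)$ on the support of $G_\flat J$. By (3.8), $G_nJ-G_\flat J$ has energy norm $O_N(\tau^{\alpha-1/2})$.

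At $T=N\tau$, the flat retarded integral is supported in a shell of width $O(\tau)$. It differs from $\Psi((T-R)/\tau,\omega)/R$ by $O(N^{-1}\tau^{-1/2})$ in energy norm. By (2.4)–(2.6), this last function differs from $\varphi_{\rm out}$ by $o(\tau^{-1/2})$ at fixed $N$.

For $T\ge N\tau$, the pulse is supported where $R\asymp T$ and $P_n$ is the physical operator. Let $\Box_2$ be the wave operator of the $(T,R)$ plane. It annihilates every function of $U$, and $\Box_2R=2m/R^2-4\pi R\rho$. Therefore

$$
(\Box-\xi\mathcal R)\frac\Psi R=\frac1R\Big[\frac{\nabla_{S^2}^2}{R^2}-\frac{2m}{R^3}+4\pi(1-2\xi)\rho\Big]\Psi=O(R^{-3}).
$$

It follows that $\|P_n\varphi_{\rm out}\|\lesssim\tau^{1/2}T^{-2}$. The time integral of this bound is $O(N^{-1}\tau^{-1/2})$.

Let $n\to\infty$ and then $N\to\infty$. The energy estimate shows that $G_nJ-\varphi_{\rm out}$ has energy norm $o(\tau^{-1/2})$ at the detection times.

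Near the detector, the derivatives of this difference of each order $k\ge0$ are $O(\tau^{1/2-k})$ in $L^2$, by (3.8) and (3.9). Interpolation improves this to $o(\tau^{1/2-k})$ for $k\ge1$. The trace inequality then gives

$$
\|\mathcal O_j(G_nJ-\varphi_{\rm out})\|=o(\tau^{-j})\qquad(j=0,1,2).
$$

Finally, take $h=\hat h(T/\tau)$ with $\hat h\in C_c^\infty$ fixed, and take $x$ in the core, so that $|x|/\tau\to0$. By (3.12), replacing $\delta_x$ with a smooth approximate delta function of width $\epsilon'\tau$ at the origin costs $O(\epsilon'^{\,\alpha}\tau^{-1-j})$. Apply the preceding result and let $\epsilon'\to0$.

We conclude that $\Phi_j[h](x)$ can be computed from the following fields $\phi$ at the detector, with error $o(\tau^{-1-j})$ uniformly in the core:

$$
\Big(-\frac{\dot h(U)}{4\pi R},\quad \frac{\omega_i\,\dot h(U)}{4\pi R},\quad \frac{h(U)}{4\pi R\,(|x|+\tau)}\Big). \tag{3.14}
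$$

The three entries correspond to the three parts of $\partial$.

### 3.7 The contribution of one scale

Put $\delta G=G_n-G_{n-1}=-G_n\Delta_nG_{n-1}$. The last term of (3.4) changes by

$$
G_n[\Delta_n,H]G_n^*+\delta G\,K_{n-1}G_n^*+G_{n-1}K_{n-1}\,\delta G^*. \tag{3.15}
$$

The first term is direct emission from the core. The other two describe scattering by the core of the radiation from larger scales. We must also estimate $w_n-w_{n-1}$.

**Decomposition of the commutators.** Let $n_0<i\le n$, and write $\Delta_i=\partial^*\mathbf c\,\partial$. Then $[\Delta_i,H]=\partial^*[\mathbf c,H]\partial$, and $[\mathbf c,H]$ has the kernel

$$
\big(\mathbf c(T,x)-\mathbf c(T',x)\big)H(T-T').
$$

This kernel is smooth in both times, and it vanishes unless one of them is $O(\tau_i)$. Split it dyadically according to $\tau'\asymp\tau_i+|T|+|T'|$. Each piece has size $\tau_i^\sigma/\tau'$, and is smooth on the scale $\tau_i$ in one time and $\tau'$ in the other.

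Expanding each piece in a double Fourier series writes the kernel as $\sum_p\mathbf c_p(x)h_p(T)h'_p(T')$. The profiles are cut-off Fourier modes, and the coefficients decrease rapidly. A bump on the scale $\tau'\ge\tau$ has $[h]_1\lesssim1$ and $[h]_0\lesssim(\tau'/\tau)^{1/2}$. At most one index in (3.7) is zero, so

$$
\sum_p\sup|\mathbf c_p|\,[h_p]_j[h'_p]_{j'}\lesssim\sum_{\tau'\ge\tau_i}\frac{\tau_i^\sigma}{\tau'}\Big(\frac{\tau'}\tau\Big)^{1/2}\lesssim\tau_i^{\sigma-1/2}\tau^{-1/2}. \tag{3.16}
$$

The fixed kernel $K_{n_0}$ has a similar expansion with sum $O(\tau^{-1/2})$. Its terms can be chosen to vanish near the detection events, where the operator is static. Adding over $i$, we find that the sum for $K_{n-1}$ is $O(\tau^{\alpha-1})$.

**Scattered radiation.** Take one term $\mathbf c(x)h(T)h'(T')$ of $K_{n-1}$, normalized so that $\sup|\mathbf c|=[h]_j=[h']_{j'}=1$. Expand in a Fourier series on the time support of $\Delta_n$:

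$$
\Delta_nG_{n-1}\partial^*(hX)=\sum_{q\in\mathbb Z}\partial^*\big(e_q(T)\,B_qX\big).
$$

Here $[e_q]_j$ grows at most polynomially in $q$, and $B_qX$ is supported in the core. By (3.8), and by (3.11) for sources outside $\mathcal B_\ell$, we have for every $k$

$$
\|B_q\|\lesssim\frac{\tau^\sigma}{(1+|q|)^k},\qquad \|B_q1_{R>\ell}\|_{\rm HS}\lesssim\frac{\tau^\sigma}{(1+|q|)^k}\Big(\frac\varrho\ell\Big)^{3/2}\quad(2\varrho_{n-1}\le\ell\le\tau). \tag{3.17}
$$

The trace to be estimated is $\sum_q\mathrm{tr}\big(A_j[e_q]\,B_q\,\mathbf c\,A_{j'}[h']^*\big)$. We divide the support of $\mathbf c$ into $O(n)$ zones.

- On the ball $R<2\varrho_{n-1}$, use the first bound in (3.17) together with (3.13).
- On each dyadic shell $\ell<R<2\ell$ out to $R\asymp\tau$, use the second bound together with (3.13). The powers of $\ell$ cancel.
- On the remaining region $R\gtrsim\tau$, use the second bound together with (3.10).

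In every zone, $B_q\mathbf cA_{j'}[h']^*$ has Hilbert–Schmidt norm $\lesssim(1+|q|)^{-k}\tau^\sigma\varrho^{3/2}\tau^{-1-j'}$. Multiply by (3.13) for $A_j[e_q]$, and sum over the zones, over $q$, and over the terms of $K_{n-1}$. The second term of (3.15) contributes at most

$$
Cn\,\tau^{\alpha-1}\tau^\sigma\varrho^3\tau^{-2-j-j'}\lesssim n\,\tau^\alpha\,\tau^{\sigma+3\mu-2}. \tag{3.18}
$$

The third term obeys the same bound after transposition.

**Dependence on the state.** Expand the smooth data of $w_n$ in a Fourier series. After the initial epoch, $w_n$ is then a rapidly convergent sum of products $(G_nJ)\otimes(G_nJ')$, with $J$ and $J'$ smooth and supported in that epoch.

By (3.10), $\|\mathcal O_{j'}G_nJ'\|\lesssim\tau^{-j'}$. The field $G_{n-1}J$ solves the homogeneous equation for $|T|\lesssim\tau$. The argument just used for the outer zone therefore gives $\|\mathcal O_j\,\delta G\,J\|\lesssim\tau^\sigma\varrho^3\tau^{-5/2-j}$. Hence $w_n-w_{n-1}$ contributes at most

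$$
C\,\tau^{1/2}\,\tau^{\sigma+3\mu-2}. \tag{3.19}
$$

**Direct emission.** By (3.13), and (3.16) with $i=n$, the first term of (3.15) contributes $O(\tau^{\sigma+3\mu-j-j'})$. Only $j+j'=2$ matters at leading order.

For $i=n$ the profiles $h_p$ and $h'_p$ are fixed functions of $T/\tau$. The terms of (3.16) are bounded by $\tau^{\sigma-1}$ times a fixed summable sequence. By dominated convergence we may insert (3.14), with total error $o(\tau^{\sigma+3\mu-2})$.

Let $\delta a$, $\delta b$ and $\delta d$ be the coefficients of $\Delta_n$, and put

$$
I_{1,n}(T)=\int\big(\tfrac13\delta b^{ii}-\delta a\big)d^3x,\qquad I_{0,n}(T)=\int\delta d\;d^3x.
$$

After averaging over $\omega$, the resulting two-point function of $\phi$ is

$$
\frac1{16\pi^2R^2}\Big(\partial_U\partial_{U'}[I_{1,n},H](U,U')+[I_{0,n},H](U,U')\Big).
$$

Near the diagonal, for any smooth function $I$,

$$
[I,H](U,U')=-\frac1{2\pi}\int_0^1\dot I\big(\theta U+(1-\theta)U'\big)\,d\theta.
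$$

The leading part of (3.1) applies $4\pi R^2(1+z)^{-2}\big[\partial_U\partial_{U'}-\xi(\partial_U+\partial_{U'})^2\big]$ at $U'=U$. The integrals of $\theta(1-\theta)$ and of its square are $1/6$ and $1/30$. Including (3.18) and (3.19), we obtain

$$
L_n-L_{n-1}=-\frac{\big(\frac1{30}-\frac\xi6\big)I_{1,n}^{(5)}(U)+\big(\frac16-\xi\big)I_{0,n}^{(3)}(U)}{8\pi^2(1+z)^2}+o\big(\tau_n^{\sigma+3\mu-2}\big), \tag{3.20}
$$

uniformly in $U$. The main term is $O(\tau_n^{\sigma+3\mu-2})$, and it vanishes for $|U|>2\tau_n$.

## 4. Luminosity and energy

### 4.1 Sum over scales

If $\mu>2/5$, then $\sigma+3\mu>2$. The sum (3.6) is then bounded uniformly in $U$, and so is $L$.

Suppose now that $\mu\le2/5$, so that $\sigma=2\mu$. We call a contribution to $L$ negligible if it is $o(|U|^{5\mu-2})$ for $\mu<2/5$, or $o(\ln|U|^{-1})$ for $\mu=2/5$. The errors in (3.20) have a negligible sum.

The main terms telescope. Their sum is the same expression with $I_{1,n}$ and $I_{0,n}$ replaced by

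$$
I_1=\int\big(\tfrac13b^{ii}-a\big)\zeta(R/\varrho_{n_0})\,d^3x,\qquad I_0=\int d\,\zeta(R/\varrho_{n_0})\,d^3x.
$$

These are evaluated at $T=U<0$, where the coefficients are the physical ones.

A term of class $\mathcal S^{4\mu}$ in the first integrand, or $\mathcal S^{4\mu-2}$ in the second, contributes at most

$$
C\int_0^1(|U|+y)^{4\mu-5}\,y^{3\mu+2}\,dy,
$$

where $y=R^{1/(1+\mu)}$. This is negligible. Modulo such terms, (2.4) and (3.2) give

$$
\begin{aligned}
\tfrac13b^{ii}-a&=2\nu-\frac{2m}{3R},\qquad R\,\partial_R\nu=\frac mR,\\
d&=2\xi\Big[\partial_T^2\nu-4\pi\rho\Big(V^2+\frac mR\Big)-2\xi\frac{m^2}{R^4}-\frac{4\pi}{R^2}\partial_R(R^3\Pi)\Big].
\end{aligned} \tag{4.1}
$$

Appendix A shows that $t-T\in\mathcal S^{1+2\mu}$. To the same accuracy, we may therefore evaluate $m$, $\rho$ and $V$ at the comoving time $t=T$, where $4\pi\rho R^2dR=dm$.

Define

$$
Q(t)=\int R^2\,dm,\qquad \mathcal W(t)=\int\frac mR\,dm.
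$$

We write $\doteq$ for equality up to terms with a negligible effect on $L$. These include all terms from the region where the spatial cutoff differs from one, since they are smooth in time. Integrating by parts,

$$
\int\frac mR\,d^3x\doteq-2\pi Q,\qquad \int\nu\,d^3x\doteq\frac{2\pi}3Q,\qquad \int\frac{m^2}{R^4}\,d^3x\doteq8\pi\mathcal W.
$$

The last term of $d$ in (4.1) is a divergence and drops out. The shell equation $\partial_t^2R=-m/R^2$ gives $\int V^2dm=\frac12Q^{(2)}+\mathcal W$. Hence

$$
I_1\doteq\frac{8\pi}3Q,\qquad I_0\doteq-\frac{8\pi}3\xi\,Q^{(2)}-16\pi\xi(1+2\xi)\,\mathcal W.
$$

Substituting these into the sum of (3.20), we find

$$
L\doteq-\frac1{3\pi(1+z)^2}\Big\{\Big[\Big(\xi-\frac16\Big)^2+\frac1{180}\Big]Q^{(5)}+\xi(6\xi-1)(1+2\xi)\,\mathcal W^{(3)}\Big\}. \tag{4.2}
$$

Finally, $V^2=2m/R+f$, and $\int f\,dm$ is constant. Thus $\mathcal W^{(3)}=\frac12Q^{(5)}$, and the expression in braces equals $p(\xi)Q^{(5)}/30$.

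It remains to evaluate $Q^{(5)}$. From (A.1), for $t<0$,

$$
\partial_t^5R^2=\frac{320}{243}\lambda_0^2\,r^{2\mu+2/3}(r-t)^{-11/3}\big[1+O\big((r-t)^{2/3}\big)\big].
$$

Also $dm=\frac29(3\mu+1)\lambda_0^3r^{3\mu}[1+O(r)]\,dr$. As $t\to0^-$, therefore,

$$
Q^{(5)}(t)\sim\frac{640}{3^7}(3\mu+1)\lambda_0^5\times
\begin{cases}
B\big(5\mu+\frac53,\,2-5\mu\big)\,|t|^{5\mu-2},&\mu<2/5,\\
\ln|t|^{-1},&\mu=2/5,
\end{cases} \tag{4.3}
$$

where $B$ is the beta function. This is positive and dominates the negligible terms, which proves (1.1).

### 4.2 Behavior at the Cauchy horizon

The energy that has crossed the detector is $E(u)=\int^uL\,du$. We have established the following result.

**Theorem.** *Consider a spacetime of §2.1, any coupling $\xi$, any initial Hadamard state, and any detector radius outside the cloud. Let $p(\xi)=1-25\xi+90\xi^2+180\xi^3$. As $u\to u_0$:*

*(i) If $0<\mu<2/5$, then*

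$$
L=-\frac{64(3\mu+1)}{3^9\pi}\,B\Big(5\mu+\frac53,\,2-5\mu\Big)\frac{\lambda_0^5}{(1+z)^{5\mu}}\,\big[p(\xi)+o(1)\big]\,(u_0-u)^{5\mu-2}. \tag{4.4}
$$

*(ii) If $\mu=2/5$, the same formula holds with the product of the beta function and $(u_0-u)^{5\mu-2}$ replaced by $\ln(u_0-u)^{-1}$.*

*(iii) If $\mu>2/5$, the luminosity is bounded.*

Integrating, we see that the energy has a finite limit for $\mu>1/5$. If $p(\xi)\ne0$, it diverges as $(u_0-u)^{5\mu-1}$ for $\mu<1/5$ and logarithmically for $\mu=1/5$.

The polynomial $p$ has three real zeros, near $-0.707$, $0.050$ and $0.158$. At these couplings, parts (i) and (ii) give only upper bounds. The usual couplings are not among them, since $p(0)=1$ and $p(1/6)=1/6$.

For generic smooth data, $\mu=1/6$. Minimal and conformal coupling then both give

$$
L\propto-(u_0-u)^{-7/6},\qquad E\propto-(u_0-u)^{-1/6},
$$

with positive constants of proportionality. The conformal amplitude is exactly one sixth of the minimal one. Table I compares the results with those of geometrical optics.

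**Table I.** Behavior at the CH for $0<\gamma<3$, where $\gamma=3/(3\mu+1)$.

| | Ref. [8], $\xi\ne1/6$ | Ref. [8], $\xi=1/6$ | Full field, $p(\xi)\ne0$ |
|---|---|---|---|
| $L$ diverges for | $\gamma>1$, $\gamma\ne3/2$ | $\gamma>3/2$ | $\gamma\ge15/11$ |
| $E$ diverges for | $\gamma>3/2$ | $\gamma\ge2$ | $\gamma\ge15/8$ |
| Exponent of a divergent $L$ | $3\mu-2$ | $6\mu-2$ | $5\mu-2$ |
| Exponent for smooth data | $-3/2$ | $-1$ | $-7/6$ |

## 5. Discussion

We first explain why geometrical optics fails. The radiation received a time $\tau$ before the CH has wavelength of order $\tau$, as was noticed in Ref. [6]. The region that evolves on this time scale has radius of order $\tau^{1+\mu}$. The ratio of source size to wavelength therefore tends to zero at the CH. The core radiates as a monopole and a dipole, as (3.14) shows, and all higher partial waves together are subleading.

Two checks of the coefficient are available. A weak point potential of strength $I_0$ acts on the spherical mode as a mirror at $R=I_0/4\pi$, with ray map $\mathcal G(u)=u+I_0/2\pi$. The linear term $(\xi-\frac16)\mathcal G'''/4\pi$ of the Ford–Parker luminosity [3, 8] then reproduces the second term of (3.20), including its sign. Also, the combination $(\xi-\frac16)^2+\frac1{180}$ in (4.2) is, up to normalization, the coefficient of $\nabla_a\nabla_b\mathcal R$ in the scale dependence of the renormalized stress tensor [10]. This is what weak-field theory [13] leads one to expect. The other term of (4.2) comes from the gravitational binding energy, and is of second order in the mass.

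Next we return to curvature strength. Combining the theorem with (2.7) gives, for $p(\xi)\ne0$, the following criteria along the CH:

*The luminosity diverges if and only if $\kappa^{10/7}R_{ab}k^ak^b\not\to0$. The energy diverges if and only if $\kappa^{5/3}R_{ab}k^ak^b\not\to0$.*

Within this class of dust spacetimes, these are the necessary and sufficient conditions sought in Ref. [8]. Both lie strictly between the LFC and the SCC. The conclusion of that paper that failure of the LFC implies finite radiation thus holds for the full field in this class, for every coupling.

For cosmic censorship, the result means that the CH of generic smooth dust collapse is singular for the quantum field at the usual couplings. No choice of initial Hadamard state removes the divergence or changes its leading coefficient. Hollands, Wald and Zahn [12] found the same kind of state independence inside charged black holes.

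The divergence is not an outburst of positive energy, however. For minimal and conformal coupling, the energy that has crossed the detector tends to $-\infty$. The leading term is a total time derivative, like the vacuum polarization terms of Ref. [14], and should not be read as a count of created particles.

Our derivation keeps the background fixed and uses a detector at a finite radius, on which the leading term does not depend. It relies on $\mu>0$ and does not cover the self-similar case, where the core and the wavelength are comparable. That case, other kinds of matter, and the backreaction of the negative flux are not settled here.

## Appendix A. Estimates for the metric

Put $\bar s=r-t$. Substituting $R=F^{1/3}X$ in (2.1) gives $(\partial_tX)^2=1/X+f_1$. The solution that vanishes at $\bar s=0$ is $\bar s^{2/3}$ times an analytic function of $f_1\bar s^{2/3}$. Hence

$$
R=\lambda_0\,r^{\mu+1/3}\,\bar s^{2/3}\,\Xi(r,\bar s^{2/3}),\qquad \Xi(0,0)=1, \tag{A.1}
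$$

with $\Xi$ smooth and positive.

We work in the part of the dust phase with $R\le R_1$ and $t\le r/2$, where $R_1$ is small. There $0\le r/\bar s\le2$ and $\bar s\asymp|t|+R^{1/(1+\mu)}$.

Let $\mathcal A$ be the set of smooth functions of the bounded variables $(r/\bar s,\,r,\,\bar s^{2/3})$. It is preserved by the comoving derivatives $\bar s\,\partial_t$ and $r\partial_r$. By (A.1) it contains $\bar sV/R$ and

$$
\frac{r\partial_rR}R=\mu+\frac13+\frac{2r}{3\bar s}+O(r^{2/3}),
$$

which is bounded away from zero. It is therefore also preserved by

$$
R\,\partial_R\big|_t=\frac R{r\partial_rR}\,r\partial_r,\qquad \bar s\,\partial_t\big|_R=\bar s\,\partial_t\big|_r-\frac{\bar sV}R\,R\,\partial_R\big|_t.
$$

Equations (2.1), (2.2) and (A.1) show that

$$
\frac{\bar sV}R,\quad \frac{\bar s^2m}{R^3},\quad \bar s^2\rho,\quad \frac{\bar s^2f}{R^2}\quad\text{belong to }\mathcal A. \tag{A.2}
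$$

In the coordinates $(t,R)$, the radial part of the metric is $-dt^2+(dR-V\,dt)^2/(1+f)$. Completing the square gives (2.3), with

$$
dT=e^y(dt-\beta\,dR),\qquad \beta=-\frac V{1-2m/R},\qquad \nu=\frac12\ln\frac{1-2m/R}{1+f}-y,
$$

where $e^y$ is an integrating factor. On the boundary $t=r/2$, a slice of constant $T$ has $dt/dr=O(r^{2\mu})$. Followed outward, it therefore stays in our region up to $R=R_1$. The slices that we need meet $R=R_1$ in the regular part of the spacetime.

Along a slice, $dy/dR=-\partial_t\beta$. Thus

$$
y(T,R)=y(T,R_1)+\int_R^{R_1}\partial_t\beta\;dR', \tag{A.3}
$$

where $y(T,R_1)$ is smooth. By (A.2), $|\partial_t^k\beta|\lesssim R\,\bar s^{-1-k}$. In particular $|\partial_t\beta|\lesssim R^{2\mu/(1+\mu)-1}$, which is integrable.

It follows that $y$ is bounded and continuous at $O$, and we can normalize $T=y=0$ there. Then $|T|\lesssim|t|+R$ and $|t|\lesssim|T|+R$, so $\bar s\asymp s$.

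Now differentiate (A.3) using $\partial_T=e^{-y}\partial_t$. By induction on $k\ge1$,

$$
|\partial_T^ky|\lesssim1+\int_R^{R_1}\frac{R'\,dR'}{\big(|T|+R'^{1/(1+\mu)}\big)^{2+k}}\lesssim s^{\sigma-k}.
$$

The last step uses $\sigma\le2\mu$ and $\sigma<1$. Integrating the first derivatives of $y$ from $O$ gives $|y|\lesssim s^\sigma$.

Hence $y$ and $\nu$ belong to $\mathcal S^\sigma$. The bounds implied by (A.2) then carry over from $(t,R)$ to $(T,R)$, which proves (2.5). Finally, $\partial_T(t-T)=e^{-y}-1$ and $\partial_R(t-T)=\beta$ give $t-T\in\mathcal S^{1+\sigma}$, as used in §4.1.
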